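\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{\bfseries Structure and Realization of Multiple Correlations\\ in Nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

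\begin{document}
\maketitle

\begin{abstract}
We determine the uniform closure of the set of multiple correlation sequences of nilsystems. It is the closure of the sequences that count integer points of an algebraic variety near a polynomially moving point, and every smooth sequence of this kind is exactly a correlation sequence of an ergodic nilsystem. In particular, the indicator function of the Fibonacci numbers is such a correlation sequence, and decay of multiple correlations is undecidable. We also find, without assuming ergodicity, an explicit factor outside of which all $\ell$-fold correlations decay.
\end{abstract}

\section{Introduction}

A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group $G$ by a discrete cocompact subgroup $\Gamma$. It carries a unique $G$-invariant probability measure $\mu$, and each $\tau\in G$ defines a measure-preserving map $Tx=\tau x$. We call $(X,\mu,T)$ a \emph{nilsystem}; ergodicity is not part of the definition. For $f_0,\dots,f_\ell\in L^\infty(\mu)$, the sequence
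\begin{equation}\label{eq:corr}
a(n)=\int_X f_0\cdot T^nf_1\cdots T^{\ell n}f_\ell\,d\mu,\qquad n\in\Z,
\end{equation}
is an \emph{$\ell$-fold correlation sequence} of the system.

For $\ell=1$, these sequences are described by spectral theory. Building on work of Green \cite{AGH}, Parry \cite{Parry}, and Host, Kra and Maass \cite{HKM}, Ackelsberg, Richter and Shalom \cite{ARS} showed that an ergodic nilsystem has only discrete and Lebesgue spectrum. Hern\'andez \cite{Her} removed the ergodicity assumption. Hence every $1$-fold correlation sequence of a nilsystem is the sum of an almost periodic sequence and a sequence tending to zero.

For $\ell\ge2$ there is no spectral theorem, and finding a substitute is a central problem of the subject \cite[Problem 1]{FrOpen}. Bergelson, Host and Kra \cite{BHK} and Leibman \cite{Lei10,Lei15} proved that \eqref{eq:corr} is a nilsequence plus a \emph{null} sequence, that is, one tending to zero in uniform density. Frantzikinakis and Kuca \cite[Conjecture 4]{FK} conjectured that, in an ergodic nilsystem, \eqref{eq:corr} tends to zero as soon as one of the functions is orthogonal to the Host--Kra factor $\mathcal Z_\ell$. This would have made the null part tend to zero. Shalom \cite{Sh1} disproved the conjecture. He then showed \cite{Sh2} that, for ergodic nilsystems, the null part is obtained by evaluating an almost everywhere vanishing Riemann integrable function along an orbit of an $\ell$-step nilsystem. This is a necessary condition, and we will see that it is not sufficient. The question of which sequences actually occur has remained open. We answer it in terms of the following class.

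\begin{definition}\label{def:dio}
A \emph{triangular family} is a family of maps $u_t\colon\R^d\to\R^d$, $t\in\R$, of the form
\[
u_t(x)=\bigl(x_1-Q_1(t),\ x_2-Q_2(t,x_1),\ \dots,\ x_d-Q_d(t,x_1,\dots,x_{d-1})\bigr),
\]
where the $Q_i$ are real polynomials. A \emph{Diophantine nilsequence} is a sequence
\begin{equation}\label{eq:dio}
a(n)=\sum_{v\in\Z^d,\ P(v)=0}\varphi\bigl(u_n(v)\bigr),\qquad n\in\Z,
\end{equation}
where $u$ is a triangular family, $\varphi\in C_c(\R^d)$ and $P\in\Z[x_1,\dots,x_d]$. It is \emph{smooth} if $\varphi\in C_c^\infty(\R^d)$.
\end{definition}

With $P=0$, the uniform limits of the sequences \eqref{eq:dio} are precisely the nilsequences (see Lemma \ref{lem:siegel} and \eqref{eq:unfold}). So the only new feature is the Diophantine equation $P(v)=0$. A \emph{polynomial sequence} in $G$ is a sequence $g(n)=a_1^{p_1(n)}\cdots a_r^{p_r(n)}$, with $a_i\in G$ and integer-valued polynomials $p_i$.

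\begin{theorem}\label{thm:A}
For a bounded sequence $a\colon\Z\to\C$, the following are equivalent.
\begin{enumerate}[(i)]
\item It is a uniform limit of correlation sequences \eqref{eq:corr} of ergodic nilsystems, with smooth functions $f_j$.
\item It is a uniform limit of sequences $n\mapsto\int_X\prod_{j=0}^\ell f_j(g_j(n)x)\,d\mu(x)$, where $X=G/\Gamma$ is any nilmanifold, the $g_j$ are any polynomial sequences in $G$, and $f_j\in L^\infty(\mu)$.
\item It is a uniform limit of Diophantine nilsequences.
\end{enumerate}
\end{theorem}

The length $\ell$ and the nilmanifold may vary along the approximating sequences. Note that (ii) includes nonergodic systems, polynomial iterates and noncommuting translations. The theorem says that, after closure, none of these yields anything beyond the powers of a single ergodic translation. The implication (iii)$\Rightarrow$(i) is the main point, and it holds in an exact form.

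\begin{theorem}\label{thm:B}
Every smooth Diophantine nilsequence is equal, for all $n\in\Z$, to a correlation sequence \eqref{eq:corr} of an ergodic nilsystem with smooth functions $f_j$. The system and $\ell$ depend only on the triangular family $u$ and on an upper bound for the degree of $P$.
\end{theorem}

In particular, every null smooth Diophantine nilsequence occurs as the error term in the theorem of Bergelson, Host and Kra. This error term can therefore carry a great deal of arithmetic.

\begin{corollary}\label{cor:arith}
\begin{enumerate}[(a)]
\item The indicator function of $\{\pm1,\pm2,\pm3,\pm5,\pm8,\dots\}$, the signed Fibonacci numbers, is a correlation sequence of an ergodic nilsystem.
\item If $E\subseteq\Z$ and $\one_E$ satisfies the conditions of Theorem \ref{thm:A}, then $\one_E$ is a generalized polynomial. In particular, $E$ cannot be the set of powers of $2$.
\item Let $r,\delta\in\N$. There are an ergodic nilsystem and $\ell\in\N$ with the following property. To each nonzero $D\in\Z[x_1,\dots,x_r]$ of degree at most $\delta$ one can attach smooth functions $f_0,\dots,f_\ell$, by a fixed formula in the coefficients of $D$, so that \eqref{eq:corr} is null, and tends to zero if and only if $D$ has no integer zero. For suitable $r$ and $\delta$, no algorithm decides which of these correlation sequences tend to zero.
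\end{enumerate}
\end{corollary}

Littlewood's conjecture is also equivalent to a statement about explicit correlations of eight functions (Example \ref{ex:littlewood}). Part (b) shows that the condition of \cite{Sh2} is not sufficient. Indeed, for $\alpha=\sum_k2^{-k!}$ the set $S=\{2^k\alpha:k\ge0\}\subseteq\R/\Z$ has countable closure. Thus $\one_S$ is Riemann integrable and vanishes almost everywhere, while $\one_S(n\alpha)$ is the indicator function of the powers of $2$.

Although decay cannot be decided in general, it has a simple algebraic sufficient condition. Suppose, as one may, that the identity component $G^\circ$ is simply connected and that $G=\langle G^\circ,\tau\rangle$. Let $\g$ be the Lie algebra of $G^\circ$. We denote by $J_\ell$ the smallest connected rational normal subgroup of $G^\circ$ whose Lie algebra contains $(\Ad\tau-I)^\ell\g$.

\begin{theorem}\label{thm:C}
Let $(X=G/\Gamma,\mu,T)$ be a nilsystem as above, let $\ell\geq1$, and let $k_0,\dots,k_\ell$ be distinct integers. For all $f_0,\dots,f_\ell\in L^\infty(\mu)$,
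\[
\lim_{|n|\to\infty}\Bigl(\int_X\prod_{j=0}^\ell T^{k_jn}f_j\,d\mu-\int_X\prod_{j=0}^\ell T^{k_jn}\,\E(f_j\mid J_\ell\backslash X)\,d\mu\Bigr)=0.
\]
\end{theorem}

For $\ell=1$, the quotient $J_1\backslash X$ is the discrete-spectrum factor identified in \cite{Her}, and we recover \cite[Corollary 1.3]{Her}. For $\ell=2$, the vanishing of the square of the adjoint operator is also the condition on which the counterexample of \cite{Sh1} is built. Write $G_s$ for the lower central series of $G$. Together with a theorem of Zelmanov, Theorem \ref{thm:C} gives a valid form of the conjecture of Frantzikinakis and Kuca.

\begin{corollary}\label{cor:ae}
For each $\ell$ there is $s=s(\ell)$, with $s(2)=2$, such that the following holds. Let $X=G/\Gamma$ be a nilmanifold with $G$ connected and simply connected. For almost every $\tau\in G$, all distinct integers $k_0,\dots,k_\ell$ and all $f_j\in L^\infty(\mu)$, we have $\int\prod_jT^{k_jn}f_j\,d\mu\to0$ whenever some $f_j$ is orthogonal to $L^2(G_{s+1}\backslash X)$.
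\end{corollary}

The case $\ell=2$ confirms, on nilmanifolds of every step, an expectation stated in \cite{Sh1} for step $3$. We do not know the optimal value of $s(\ell)$ in general. Nor do we describe the $\ell$-fold correlation sequences for one fixed $\ell\geq2$; in this respect \cite{Sh2} controls the step, and we do not.

Several ingredients come from earlier work. The implication (ii)$\Rightarrow$(iii) uses the theorem of Green and Tao \cite{GT}, as does \cite{Sh2}, and follows the approach of Mozes and Shah \cite{MS} to limits of homogeneous measures. Frantzikinakis \cite{Fr} showed that nilsequences are uniform limits of correlation sequences, by recovering one term of a progression from the others. Our proof of Theorem \ref{thm:B} starts from that idea; what is new is a way to impose the equation $P(v)=0$ inside an ergodic system. The analogues for generalized polynomials of the Fibonacci example, of the undecidability statement and of the Littlewood example are in \cite{BK} and \cite{AK}, and we adapt the encodings used there.

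\section{Preliminaries}

We write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$.

\subsection{Background from nilsystems}\label{sec:nil}

A subgroup $H\le G$ is \emph{rational} if $H\Gamma$ is closed. In that case $\mu_H$ denotes the $H$-invariant probability measure on $H\Gamma/\Gamma$. We use the following standard facts; see \cite{Lei05} and \cite[Chapters 10 and 11]{HK}.

\begin{enumerate}
\item[(N1)] The closure of an orbit in a nilsystem is a smooth subnilmanifold. The restriction of $T$ to it is a uniquely ergodic nilsystem.
\item[(N2)] Let $X=G/\Gamma$ be a nilmanifold and $a_1,\dots,a_r\in G$. Then $X$ embeds as a subnilmanifold of some $\widetilde G/\widetilde\Gamma$, with $\widetilde G$ connected and simply connected, in such a way that each $a_i$ acts on $X$ as an element of $\widetilde G$. The measure $\mu$ becomes a finite convex combination of translates $b\mu_H$, with $b\in\widetilde G$ and $H$ connected and rational.
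\item[(N3)] Every nilsystem is a finite disjoint union of nilsystems that can be presented with $G^\circ$ simply connected and $G=\langle G^\circ,\tau\rangle$.
\end{enumerate}

\subsection{Mal'cev coordinates and rational subgroups}\label{sec:malcev}

In this subsection and the next, $G$ is connected and simply connected. We refer to \cite[Chapters 1 and 5]{CG}. Mal'cev coordinates give a diffeomorphism $\psi\colon\R^d\to G$ with $\psi(\Z^d)=\Gamma$, such that the $i$-th coordinate of $\psi(x)\psi(y)$ is $x_i+y_i$ plus a polynomial in the $x_{i'},y_{i'}$ with $i'<i$. Polynomial sequences have polynomial coordinates. In the Mal'cev basis of $\g$, the entries of $\Ad(\psi(x)^{-1})$ are polynomials in $x$ with rational coefficients.

Let $\cR$ be the set of connected rational subgroups of $G$. A closed connected subgroup belongs to $\cR$ exactly when its Lie algebra is spanned by rational vectors. So $\cR$ is countable, and it is closed under intersections and under conjugation by $\Gamma$. A closed connected subgroup normalized by $\Gamma$ is normal, since $\Gamma$ is Zariski dense.

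\subsection{Background from equidistribution theory}

A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\T$ that vanishes on $\Gamma$. If $\eta\ne0$, then $(\ker\eta)^\circ$ is a proper subgroup belonging to $\cR$.

\begin{theorem}[{Green--Tao \cite[Theorem 2.9]{GT}}]\label{thm:GT}
For $F\in C(G/\Gamma)$ and $\varepsilon>0$ there is a finite set $\Xi$ of nonzero horizontal characters such that every $a\in G$ with $\eta(a)\ne0$ for all $\eta\in\Xi$ satisfies
\[
\limsup_{M\to\infty}\Bigl|\frac1M\sum_{m=1}^MF(a^m\Gamma)-\int F\,d\mu\Bigr|\le\varepsilon .
\]
\end{theorem}

The cited theorem says that, for Lipschitz $F$, an error larger than $\varepsilon$ at length $M$ forces $\|\eta(a)\|\le C/M$ for some $\eta$ in a finite set, where this set and $C$ do not depend on $a$ or $M$. The statement above follows by letting $M\to\infty$ and approximating $F$.

We call $a$ \emph{generic} in $G$ if $\eta(a)\ne0$ for every nonzero horizontal character. Almost every $a$ is generic, and then $(a^m\Gamma)_m$ is equidistributed.

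\subsection{Triangular families}

Fix, for the whole paper, a smooth function $\rho\ge0$ supported in $(-1,1)$ with $\sum_{k\in\Z}\rho(x+k)=1$ for all $x$. Then $\rho(0)=1$ and $\rho$ vanishes at the other integers. For $y\in\R^d$ put $\rho(y)=\prod_i\rho(y_i)$. Summing over $v_d$, then over $v_{d-1}$, and so on, we see that every triangular family satisfies
\begin{equation}\label{eq:partition}
\sum_{v\in\Z^d}\rho(u_t(v))=1,\qquad \#\{v\in\Z^d:u_t(v)\in[-B,B]^d\}\le(2B+1)^d .
\end{equation}
Hence Diophantine nilsequences are bounded, and each is a uniform limit of smooth ones.

\begin{lemma}\label{lem:algebra}
Sums and products of Diophantine nilsequences are Diophantine nilsequences.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be given by $(u,\varphi,P)$ and $(u',\varphi',P')$. For the product, use the family $(u_t(x),u'_t(x'))$, the function $\varphi\otimes\varphi'$ and the polynomial $P(x)^2+P'(x')^2$. For the sum, use the family $(u_t(x),u_t'(x'),z)$ with one more variable $z$, the polynomial $(1-z)P(x)+zP'(x')$, and the function
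\[
\varphi(y)\rho(y')\rho(z)+\rho(y)\varphi'(y')\rho(z-1).
\]
By \eqref{eq:partition}, the terms with $z=0$ add up to $a(n)$, and those with $z=1$ add up to $a'(n)$.
\end{proof}

We denote by $\cD$ the uniform closure of the set of Diophantine nilsequences. It is a closed subalgebra of $\ell^\infty(\Z)$.

Given a triangular family, we give $t$ the weight $w_0=1$. We then choose successively integer \emph{weights} $w_i\ge1$ for the variables $x_i$, so that $Q_i$ has weighted degree at most $w_i$. The next lemma is related to the representation of generalized polynomials on nilmanifolds in \cite{BL}.

\begin{lemma}\label{lem:siegel}
Let $u$ be a triangular family on $\R^d$. There are a nilsystem $(Y,S)$, a point $y_0\in Y$, and a linear map $\varphi\mapsto\varphi^\sharp$ from $C_c^\infty(\R^d)$ to $C^\infty(Y)$, such that
\[
\varphi^\sharp(S^ty_0)=\sum_{v\in\Z^d}\varphi(u_t(v))\qquad(t\in\Z).
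\]
If $\varphi$ is supported in $[-B,B]^d$, then $\|\varphi^\sharp\|_{C^k}\le C_{k,B}\|\varphi\|_{C^k}$ for every $k$.
\end{lemma}

\begin{proof}
Let $U$ be the set of maps of $\R^{d+1}$ of the form
\[
(x_0,\dots,x_d)\mapsto\bigl(x_i+R_i(x_0,\dots,x_{i-1})\bigr)_{0\le i\le d},
\]
where $R_i$ is a real polynomial of weighted degree at most $w_i$. Substituting such a map into a polynomial does not increase its weighted degree. So $U$ is a group under composition, inverses being computed one coordinate at a time. The coefficients of the $R_i$ make it a connected Lie group.

Substitution acts faithfully on the polynomials of weighted degree at most $\max_iw_i$. It sends each monomial to itself plus smaller monomials, for the lexicographic order in which $x_d$ is the most significant variable. Hence $U$ is nilpotent.

The maps with integer coefficients form a discrete subgroup $\Lambda$, which permutes $\Z^{d+1}$. Given $g\in U$, we can choose the coordinates of $\lambda\in\Lambda$ successively so that all the polynomials $R_i$ of $g\circ\lambda$ have coefficients in $[0,1)$. Thus $Y=U/\Lambda$ is compact.

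Put $\widetilde\varphi(x_0,x)=\rho(x_0)\varphi(x)$ and $\varphi^\sharp(g\Lambda)=\sum_{v\in\Z^{d+1}}\widetilde\varphi(g(v))$. For $g$ in a compact set, the nonzero terms have $v$ in a finite set depending only on $B$. This gives smoothness and the norm bounds. Finally, let $S$ be translation by the map $(x_0,x)\mapsto(x_0-1,x)$, and let $y_0$ be the coset of $(x_0,x)\mapsto(x_0,u_{x_0}(x))$. Then
\[
\varphi^\sharp(S^ty_0)=\sum_{v_0\in\Z}\sum_{v\in\Z^d}\rho(v_0-t)\varphi(u_{v_0}(v)),
\]
and only $v_0=t$ contributes.
\end{proof}

\section{Structure of correlations of nonergodic nilsystems}

Here we prove the implication (ii)$\Rightarrow$(iii) of Theorem \ref{thm:A}. Until the last proof of the section, $G$ is connected and simply connected. We give $\cR$ the topology induced by the injection
\[
\cR\to\{0,1\}^{\cR},\qquad K\mapsto(\one_{K\subseteq M})_{M\in\cR}.
\]
It is metrizable because $\cR$ is countable.

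\begin{proposition}\label{prop:compact}
The space $\cR$ is compact, and $K\mapsto\mu_K$ is continuous for the weak-$*$ topology.
\end{proposition}

\begin{proof}
Any sequence in $\cR$ has a subsequence $(K_i)$ along which $\one_{K_i\subseteq M}$ is eventually constant for every $M$. The groups $M\in\cR$ that contain $K_i$ for all large $i$ form a nonempty family closed under finite intersections. A member $K$ of least dimension is contained in all the others. So $M$ belongs to the family if and only if $K\subseteq M$. This says that $K_i\to K$, and proves compactness.

Now suppose that $K_i\to K$. For large $i$ we have $K_i\subseteq K$, and each proper subgroup of $K$ belonging to $\cR$ contains $K_i$ for only finitely many $i$. Let $F\in C(G/\Gamma)$ and $\varepsilon>0$. Apply Theorem \ref{thm:GT} on $K/(K\cap\Gamma)$ to get a finite set $\Xi$ of nonzero horizontal characters of $K$. For large $i$, the group $K_i$ is contained in none of the groups $(\ker\eta)^\circ$ with $\eta\in\Xi$. So each $\eta\in\Xi$ restricts to a nonzero horizontal character of $K_i$.

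Take $a_i$ generic in $K_i$. Then $\eta(a_i)\ne0$ for $\eta\in\Xi$, and the averages of $F(a_i^m\Gamma)$ converge to $\int F\,d\mu_{K_i}$. Therefore $|\int F\,d\mu_{K_i}-\int F\,d\mu_K|\le\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:translates}
Let $H\in\cR$, let $F\in C(G/\Gamma)$, and let $g\colon\R\to G$ have polynomial Mal'cev coordinates. Then $n\mapsto\int F(g(n)y)\,d\mu_H(y)$ belongs to $\cD$.
\end{theorem}

\begin{proof}
By Section \ref{sec:malcev}, $u_t(x)=\psi^{-1}(g(t)\psi(x))$ is a triangular family. Put $\kappa=\rho\circ\psi^{-1}$. By \eqref{eq:partition}, $\sum_{\gamma\in\Gamma}\kappa(g(n)\gamma)=1$. For $b\in G$ and $K\in\cR$, let $\Psi(b,K)=\int F(by)\,d\mu_K(y)$. The translate of $\mu_H$ by $\gamma^{-1}\in\Gamma$ is $\mu_{\gamma^{-1}H\gamma}$. Hence
\begin{equation}\label{eq:unfold}
\int F(g(n)y)\,d\mu_H(y)=\sum_{\gamma\in\Gamma}\kappa(g(n)\gamma)\,\Psi\bigl(g(n)\gamma,\ \gamma^{-1}H\gamma\bigr).
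\end{equation}

The map $b\mapsto F(b\,\cdot)$ is continuous in the uniform norm. With Proposition \ref{prop:compact}, this shows that $\Psi$ is continuous on the compact space $\operatorname{supp}\kappa\times\cR$. The functions $(b,K)\mapsto h(b)\one_{K\subseteq M}$, with $h\in C(G)$ and $M\in\cR$, span a self-adjoint algebra, because $\cR$ is closed under intersections. This algebra contains the constants and separates points. By the Stone--Weierstrass theorem, $\Psi$ is within any given $\varepsilon$ of a finite sum $\sum_ih_i(b)\one_{K\subseteq M_i}$ on $\operatorname{supp}\kappa\times\cR$. So \eqref{eq:unfold} is, for all $n$, within $\varepsilon$ of
\[
\sum_i\ \sum_{\gamma\in\Gamma,\ \gamma^{-1}H\gamma\subseteq M_i}(\kappa h_i)(g(n)\gamma).
\]

Write $\gamma=\psi(v)$, and let $\mathfrak h$ and $\mathfrak m_i$ be the Lie algebras of $H$ and $M_i$. The condition $\Ad(\psi(v)^{-1})\mathfrak h\subseteq\mathfrak m_i$ is a finite system of polynomial equations in $v$ with rational coefficients. Adding squares and clearing denominators turns it into one equation $P_i(v)=0$ with integer coefficients. Thus the $i$-th inner sum is the Diophantine nilsequence given by $(u,(\kappa h_i)\circ\psi,P_i)$, and Lemma \ref{lem:algebra} finishes the proof.
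\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem \ref{thm:A}]
Consider one of the sequences in (ii). Approximate each $f_j$ in $L^1(\mu)$ by a continuous function bounded by $\|f_j\|_\infty$. Translations preserve $\mu$, so the resulting error is small uniformly in $n$. We may therefore assume that the $f_j$ are continuous.

Apply (N2) to the finitely many elements of $G$ that occur in $g_0,\dots,g_\ell$, and extend the $f_j$ continuously to $\widetilde G/\widetilde\Gamma$. Our sequence becomes a finite convex combination of sequences
\[
n\mapsto\int\prod_{j=0}^\ell f_j\bigl(\widetilde g_j(n)\,b\,y\bigr)\,d\mu_H(y),
\]
where the $\widetilde g_j$ are polynomial sequences in $\widetilde G$. Each of these lies in $\cD$ by Theorem \ref{thm:translates}, applied to the group $\widetilde G^{\ell+1}$, the diagonal copy of $H$, the function $f_0\otimes\dots\otimes f_\ell$, and $g(n)=(\widetilde g_j(n)b)_j$.
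\end{proof}

\section{Realization in ergodic nilsystems}

We turn to Theorem \ref{thm:B}. An obvious way to impose the equation $P(v)=0$ is to integrate $e(\theta P(v))$ over $\theta\in\T$. This treats $\theta$ as an invariant coordinate, so it produces a nonergodic system. In an ergodic system, the role of $\theta$ has to be played by time.

\begin{example}
Let $\beta$ be irrational and $f(t)=e(\beta t^2)$. Then $\overline{f(m)}f(m+n)=e(2\beta mn+\beta n^2)$. The average over $m$ of this expression is $1$ if $n=0$, and $0$ otherwise. The equation $n=0$ is detected because the phase vanishes when it holds and oscillates in $m$ when it fails.
\end{example}

To treat a general equation, we replace the lattice point $v$ in \eqref{eq:dio} by an integer polynomial curve $v(s)$ through it. Different functions will see different values $v(j)$ of the curve, and together they will compute the derivatives at $0$ of $P(v(s))^2$ and of $sP(v(s))^2$. Both derivatives vanish if $P(v(0))=0$. If $P(v(0))\neq0$, they combine into a phase that oscillates.

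\subsection{Averaging over polynomial curves}

Fix a triangular family $u$ on $\R^d$, with weights $w_i$, and an integer $\delta\ge1$. Put
\[
w=\max_iw_i,\qquad N=2\delta w+2,\qquad L=N!.
\]
By Lagrange interpolation, there are integers $c_1,\dots,c_N$ and $W\ne0$ such that
\begin{equation}\label{eq:derivative}
\sum_{j=1}^Nc_jp(j)=Wp'(0)\qquad\text{for every polynomial $p$ of degree less than $N$.}
\end{equation}

We identify a tuple $\mathbf y=(y^1,\dots,y^N)\in(\R^d)^N$ with the polynomial curve of degree less than $N$ that satisfies $y(j)=y^j$ for $1\le j\le N$. We write this curve as
\[
y(s)=\sum_{k=0}^{N-1}y_{[k]}\binom sk,\qquad y_{[k]}\in\R^d .
\]
A polynomial of degree less than $N$ that is integral at $N$ consecutive integers is integer-valued. Hence the linear bijection $\mathbf y\mapsto(y_{[0]},\dots,y_{[N-1]})$ maps $(\Z^d)^N$ onto itself. For $\varphi\in C_c^\infty(\R^d)$, define $\Phi\in C_c^\infty((\R^d)^N)$ by
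\[
\Phi(\mathbf y)=\varphi(y_{[0]})\,\omega(\mathbf y),\qquad \omega(\mathbf y)=\prod_{k=1}^{N-1}\rho(y_{[k]}).
\]

Given $n,m\in\Z$ and $\mathbf v=(v^1,\dots,v^N)\in(\Z^d)^N$, let $\mathbf y=\mathbf y(n,m,\mathbf v)$ be the tuple with entries
\[
y^j=u_{n+jm/L}(v^j).
\]
We call $\mathbf v$ \emph{admissible} if, for each $i$, the $i$-th coordinate $v_i(s)$ of its curve has degree at most $w_i$.

\begin{lemma}\label{lem:curves}
Fix $n,m\in\Z$.
\begin{enumerate}[(a)]
\item If $\omega(\mathbf y)\ne0$, then $\mathbf v$ is admissible.
\item If $\mathbf v$ is admissible, then $y(s)=u_{n+sm/L}(v(s))$ for all $s$. In particular, $y_{[0]}=u_n(v(0))$.
\item For each $z\in\Z^d$, the sum of $\omega(\mathbf y)$ over the admissible $\mathbf v$ with $v(0)=z$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\deg v_{i'}\le w_{i'}$ for all $i'<i$. Then the polynomial
\[
S_i(s)=Q_i\bigl(n+sm/L,\ v_1(s),\dots,v_{i-1}(s)\bigr)
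\]
has degree at most $w_i<N$. The polynomials $y_i$ and $v_i-S_i$ have degree less than $N$ and agree at $1,\dots,N$, so
\begin{equation}\label{eq:yi}
y_i=v_i-S_i .
\end{equation}
This proves (b).

It also shows that $y_{[k],i}=v_{[k],i}\in\Z$ for $k>w_i$. If $\omega(\mathbf y)\ne0$, these integers lie in the support of $\rho$, so they are zero and $\deg v_i\le w_i$. Induction on $i$ gives (a).

For (c), the admissible $\mathbf v$ with $v(0)=z$ are parametrized by arbitrary integers $v_{[k],i}$, where $1\le i\le d$ and $1\le k\le w_i$. By \eqref{eq:yi}, the factors of $\omega$ with $k>w_i$ equal $\rho(0)=1$. The remaining factors are $\rho(v_{[k],i}-S_{i,[k]})$, where the coefficient $S_{i,[k]}$ of $S_i$ depends only on $v_1,\dots,v_{i-1}$. Summing over the coefficients of $v_d$, then over those of $v_{d-1}$, and so on, gives $1$.
\end{proof}

For $\beta=(\beta_1,\beta_2)\in\R^2$ and $P\in\Z[x_1,\dots,x_d]$ of degree at most $\delta$, define
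\begin{equation}\label{eq:A}
A(n,m)=\sum_{\mathbf v\in(\Z^d)^N}\Phi\bigl(\mathbf y(n,m,\mathbf v)\bigr)\prod_{j=1}^Ne\Bigl(c_j\bigl(\beta_1+\beta_2(jm+Ln)\bigr)P(v^j)^2\Bigr).
\end{equation}

\begin{proposition}\label{prop:average}
For almost every $\beta$, the following holds for all $n\in\Z$, all $\varphi\in C_c^\infty(\R^d)$ and all $P$ of degree at most $\delta$:
\[
\lim_{M\to\infty}\frac1M\sum_{m=1}^MA(n,m)=\sum_{z\in\Z^d,\ P(z)=0}\varphi(u_n(z)).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:curves}(a), only admissible $\mathbf v$ contribute to \eqref{eq:A}. For such a $\mathbf v$, put $z=v(0)$ and $R(s)=P(v(s))$. Then $\deg R\le\delta w$, so both $R(s)^2$ and $sR(s)^2$ have degree less than $N$. By \eqref{eq:derivative},
\[
q:=\sum_{j=1}^Nc_jR(j)^2=2WP(z)R'(0),\qquad \sum_{j=1}^Nc_j\,jR(j)^2=WP(z)^2 .
\]
The number $q=q(\mathbf v)$ is an integer, since the $c_j$ and the $R(j)$ are. With Lemma \ref{lem:curves}(b), we obtain
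\[
A(n,m)=\sum_{z\in\Z^d}\varphi(u_n(z))\,B_{n,z}(m,\beta),
\]
where
\[
B_{n,z}(m,\beta)=\sum_{\substack{\mathbf v\text{ admissible}\\ v(0)=z}}\omega(\mathbf y)\,e\Bigl(\beta_1q+\beta_2\bigl(Lnq+WmP(z)^2\bigr)\Bigr).
\]
The sum over $z$ is finite, and its range does not depend on $m$. By Lemma \ref{lem:curves}(c), $|B_{n,z}|\le1$.

If $P(z)=0$, then $q=0$ for every term, and so $B_{n,z}=1$.

Suppose that $P(z)\ne0$. As a function of $\beta\in\T^2$, $B_{n,z}(m,\cdot)$ is a trigonometric polynomial. Its frequencies $(q,q')$ all satisfy
\[
q'-Lnq=WmP(z)^2 .
\]
Different values of $m$ therefore give disjoint sets of frequencies, and the functions $B_{n,z}(m,\cdot)$, $m\in\N$, are orthogonal in $L^2(\T^2)$. The average of the first $M$ of them has squared norm at most $1/M$. By the Borel--Cantelli lemma, these averages tend to $0$ almost everywhere when $M$ runs through the squares. Since $|B_{n,z}|\le1$, they then do so along all $M$.

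The functions $B_{n,z}$ do not involve $\varphi$, and there are only countably many triples $(n,z,P)$. So one set of full measure works in all cases.
\end{proof}

\subsection{From averages to a single correlation}

We say that a sequence of smooth functions $(f_r)_{r\in\N}$ is \emph{rapidly decreasing} if $\|f_r\|_{C^k}=O_k(r^{-k})$ for every $k$. The next lemma merges a series of correlations into one. It uses the convexity argument familiar from Behrend's construction \cite{Beh}.

\begin{lemma}\label{lem:merge}
Let $(X,\mu,T)$ be an ergodic nilsystem, and let $k_1>\dots>k_N$ be integers with $N\ge3$. There is an ergodic nilsystem $(X',\mu',T')$ with the following property. For any rapidly decreasing sequences $(f_{j,r})_{r}$ in $C^\infty(X)$, $1\le j\le N$, there are $f_j\in C^\infty(X')$ such that
\[
\int_{X'}\prod_{j=1}^N(T')^{k_jn}f_j\,d\mu'=\sum_{r=1}^\infty\int_X\prod_{j=1}^NT^{k_jn}f_{j,r}\,d\mu\qquad(n\in\Z).
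\]
\end{lemma}

\begin{proof}
Let $X'=X\times\T^2$ and $T'(x,\theta)=(Tx,\theta+\zeta)$. Since $T$ has only countably many eigenvalues, we can choose $\zeta\in\T^2$ so that $T'$ is ergodic. Put
\[
d_1=\sum_{j\ge3}(k_2-k_j),\qquad d_j=k_1-k_2\quad(j\ge3),\qquad d_2=-\sum_{j\ne2}d_j .
\]
Then $d_j>0$ for $j\ne2$, and $\sum_jd_j=\sum_jd_jk_j=0$. Define the smooth functions
\begin{equation}\label{eq:merge}
f_j(x,\theta)=\sum_{r=1}^\infty f_{j,r}(x)\,e\bigl(d_j(r\theta_1+r^2\theta_2)\bigr).
\end{equation}
Expand the product and integrate over $\theta$. The term indexed by $(r_1,\dots,r_N)$ vanishes unless $\sum_jd_jr_j=\sum_jd_jr_j^2=0$. These equations imply $\sum_jd_j(r_j-r_2)^2=0$, so all the $r_j$ have a common value $r$. For such a term, the rotation contributes the factor $e\bigl(n(r\zeta_1+r^2\zeta_2)\sum_jd_jk_j\bigr)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $a$ be given by $(u,\varphi,P)$, with $\varphi$ smooth and $\deg P\le\delta$. Fix $\beta$ as in Proposition \ref{prop:average}; it depends only on $u$ and $\delta$. Put $k_j=L/j$ for $1\le j\le N$.

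\emph{Step 1: the system.} For each monomial $x^\nu$ of degree at most $2\delta$, introduce two new variables $z_\nu$ and $z'_\nu$. For $1\le j\le N$, consider the triangular family
\[
u^{(j)}_t(x,z,z')=\Bigl(u_{jt/L}(x),\ (z_\nu-\beta_1x^\nu)_\nu,\ (z'_\nu-\beta_2jt\,x^\nu)_\nu\Bigr).
\]
Apply Lemma \ref{lem:siegel} to each of these $N$ families, and take the product of the resulting systems. Let $x_0$ be the product of the base points, and let $(X,\mu,T)$ be its orbit closure. By (N1), this is a uniquely ergodic nilsystem. It depends only on $u$ and $\delta$.

Write $c_jP^2=\sum_\nu F_{j,\nu}x^\nu$, with $F_{j,\nu}\in\Z$. Given $\phi\in C_c^\infty(\R^d)$, apply Lemma \ref{lem:siegel} for $u^{(j)}$ to the function
\begin{equation}\label{eq:test}
\phi(y)\prod_\nu\rho(y_\nu)\rho(y'_\nu)\,e\bigl(-F_{j,\nu}(y_\nu+y'_\nu)\bigr).
\end{equation}
For $F\in\Z$ and $\xi\in\R$, we have $\sum_{z\in\Z}\rho(z-\xi)e(-F(z-\xi))=e(F\xi)$. So we obtain $\phi^{(j)}\in C^\infty(X)$ with
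\begin{equation}\label{eq:phij}
\phi^{(j)}(T^tx_0)=\sum_{v\in\Z^d}\phi\bigl(u_{jt/L}(v)\bigr)\,e\bigl(c_j(\beta_1+\beta_2jt)P(v)^2\bigr)\qquad(t\in\Z).
\end{equation}
The map $\phi\mapsto\phi^{(j)}$ is bounded in each $C^k$ norm on functions supported in a fixed cube.

\emph{Step 2: separating the variables.} Suppose that $\Phi$ is supported in $[-B,B]^{dN}$. Choose $\sigma\in C_c^\infty((-2B,2B)^d)$ equal to $1$ on $[-B,B]^d$. Expanding $\Phi$ in a Fourier series of period $4B$ gives
\[
\Phi(\mathbf y)=\sum_{\xi\in(\Z^d)^N}\widehat\Phi(\xi)\prod_{j=1}^N\sigma(y^j)\,e\bigl(\xi^j\cdot y^j/(4B)\bigr).
\]
Enumerate the $\xi$ in order of increasing norm, and put an $N$-th root of $\widehat\Phi(\xi)$ in each of the $N$ factors. Since $\widehat\Phi$ decays faster than any power, we get
\[
\Phi(\mathbf y)=\sum_{r=1}^\infty\prod_{j=1}^N\phi_{j,r}(y^j),
\]
where each sequence $(\phi_{j,r})_r$ is rapidly decreasing and supported in a fixed cube. The functions $f_{j,r}=\phi_{j,r}^{(j)}\in C^\infty(X)$ are then rapidly decreasing in $r$ as well.

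\emph{Step 3: averaging.} For $t=m+k_jn$, we have $jt=jm+Ln$ and $jt/L=n+jm/L$. Comparing \eqref{eq:A} with \eqref{eq:phij}, we find
\[
A(n,m)=\sum_{r=1}^\infty\prod_{j=1}^Nf_{j,r}\bigl(T^{m+k_jn}x_0\bigr),
\]
and the series converges uniformly in $m$. Average over $m$, using Proposition \ref{prop:average} on the left and unique ergodicity on the right. This gives
\[
a(n)=\sum_{r=1}^\infty\int_X\prod_{j=1}^NT^{k_jn}f_{j,r}\,d\mu .
\]
By Lemma \ref{lem:merge}, the right-hand side is a single correlation of $N$ smooth functions on an ergodic nilsystem, at the times $k_1n,\dots,k_Nn$. The $k_j$ are distinct elements of $\{0,\dots,L\}$. Placing the constant function $1$ at the other positions, we obtain \eqref{eq:corr} with $\ell=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) was proved in Section 3. Every Diophantine nilsequence is a uniform limit of smooth ones, so Theorem \ref{thm:B} gives (iii)$\Rightarrow$(i).
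\end{proof}

\subsection{Arithmetic consequences}

Recall that a \emph{generalized polynomial} is a function built from real polynomials by sums, products and the floor function. Fix an even smooth function $\chi\colon\R\to[0,1]$, equal to $1$ on $[-\frac25,\frac25]$ and supported in $(-\frac12,\frac12)$.

\begin{proof}[Proof of Corollary \ref{cor:arith}]
(a) Let $\lambda=(1+\sqrt5)/2$. Take
\[
u_t(x)=(x_1-t,\ x_2-\lambda t),\qquad \varphi=\chi\otimes\chi,\qquad P=(x_2^2-x_1x_2-x_1^2)^2-1 .
\]
Let $p$ be the integer nearest to $\lambda n$. Then \eqref{eq:dio} equals $\chi(p-\lambda n)$ if $p^2-pn-n^2=\pm1$, and $0$ otherwise. This sequence is even and vanishes at $0$. It is classical that the solutions $(n,p)$ of $p^2-pn-n^2=\pm1$ in positive integers are the pairs $(F_k,F_{k+1})$ of consecutive Fibonacci numbers, $k\ge1$. Moreover, $|F_{k+1}-\lambda F_k|=\lambda^{-k}$, which exceeds $\frac12$ for $k=1$ and is less than $\frac25$ for $k\ge2$. So the sequence is the required indicator function, and Theorem \ref{thm:B} applies.

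(b) By Theorem \ref{thm:A}, $\one_E$ is within $\frac16$ of a Diophantine nilsequence, which we may take with real $\varphi$. Approximate $\varphi$ uniformly by a linear combination of indicator functions of boxes $\prod_i[b_i,b_i+c)$, with $0<c\le1$, all lying in a fixed cube.

For one such box, the only $v$ for which $u_n(v)$ can lie in the box is given recursively by $v_i=\lceil Q_i(n,v_1,\dots,v_{i-1})+b_i\rceil$. These are generalized polynomials in $n$. The contribution of the box to \eqref{eq:dio} is
\[
\bigl\lfloor1-\{\sqrt2P(v)\}\bigr\rfloor\prod_{i=1}^d\Bigl(-\bigl\lfloor v_i-Q_i(n,v_1,\dots,v_{i-1})-b_i-c\bigr\rfloor\Bigr),
\]
where $\{x\}=x-\lfloor x\rfloor$. This is again a generalized polynomial. By \eqref{eq:partition}, $\one_E$ is therefore within $\frac13$ of a generalized polynomial $h$, and then $\one_E=\lfloor h+\frac12\rfloor$. Konieczny \cite{Kon} proved that no generalized polynomial on $\N$ vanishes exactly on the powers of $2$. This gives the last assertion.

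(c) Let $\alpha_i=2^{i/(r+1)}$ for $1\le i\le r$. Taking norms in $\mathbb Q(\alpha_1)$ shows that $\|h\cdot\alpha\|\gg|h|^{-r}$ for nonzero $h\in\Z^r$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, there is $\kappa>0$ such that the discrepancy of $(n\alpha)$ in $\T^r$, over any interval of $M$ integers, is $O(M^{-\kappa})$. Fix an odd integer $b>r/\kappa$, and consider the triangular family on $\R^{2r}$ given by
\[
u_t(x,x')=\Bigl((x_i-t\alpha_i)_{i\le r},\ \bigl(x'_i-t(t\alpha_i-x_i)^b\bigr)_{i\le r}\Bigr).
\]
Let $a_D$ be the sequence \eqref{eq:dio} with $\varphi=\chi^{\otimes2r}$ and $P(x,x')=D(x')$. By Theorem \ref{thm:B}, all the $a_D$ are $\ell$-fold correlation sequences of one ergodic nilsystem. In the construction of the functions, $D$ enters only through the integers $F_{j,\nu}$ in \eqref{eq:test}, which are the coefficients of $c_jD^2$. This is the fixed formula in the statement.

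If $D$ has no integer zero, then $a_D=0$. Suppose that $D(z)=0$ with $z\in\Z^r$. Let $\theta_i(n)\in[-\frac12,\frac12)$ be congruent to $n\alpha_i$ modulo $1$. Choose $\varepsilon>0$ with $\varepsilon(|z_i|+1)\le\frac18$ for all $i$. For large $M$, the set
\[
\{\theta\in\R^r:\ |M\theta_i^b-z_i|\le\tfrac18\text{ for all }i\}
\]
is a box in $[-\frac25,\frac25]^r$, whose volume is a positive constant times $M^{-r/b}$. Since $r/b<\kappa$, this box contains $\theta(n)$ for some $n\in[M,(1+\varepsilon)M]$ once $M$ is large. For this $n$ we have $|n\theta_i(n)^b-z_i|\le\frac14$ for all $i$, and so $a_D(n)=1$. Thus $a_D$ does not tend to zero.

To see that $a_D$ is null, let $D_0\neq0$ be the top homogeneous part of $D$. If $a_D(n)\ne0$, then $D$ vanishes at a point within bounded distance of $(n\theta_i(n)^b)_i$. Hence $D_0(\theta_1(n)^b,\dots,\theta_r(n)^b)=O(1/|n|)$. The zero set of $D_0(\theta_1^b,\dots,\theta_r^b)$ is closed and has measure zero. By unique ergodicity of the rotation by $\alpha$, these $n$ form a set of uniform density zero.

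Finally, by the theorem of Davis, Matiyasevich, Putnam and Robinson \cite{Mat}, there are $r$ and $\delta$ for which no algorithm decides whether an integer polynomial in $r$ variables, of degree at most $\delta$, has an integer zero.
\end{proof}

\begin{example}\label{ex:littlewood}
Let $\alpha,\alpha'\in\R$. Let $\chi_0\in C_c^\infty(\R)$ be even, nonincreasing on $[0,\infty)$, and equal to $1$ at $0$ and nowhere else. Put
\[
a(n)=\sum_{p,p'\in\Z}\rho(p-n\alpha)\,\rho(p'-n\alpha')\,\chi_0\bigl(n(p-n\alpha)(p'-n\alpha')\bigr).
\]
This is a smooth Diophantine nilsequence, with $Q_1=t\alpha$, $Q_2=t\alpha'$, $Q_3=t(x_1-t\alpha)(x_2-t\alpha')$ and $P=x_3$. Here $w=3$ and $\delta=1$, so $a$ is a correlation of $N=8$ functions on an ergodic nilsystem. We claim that
\[
\limsup_{n\to+\infty}a(n)=1\quad\Longleftrightarrow\quad\liminf_{n\to+\infty}n\|n\alpha\|\|n\alpha'\|=0 .
\]
Littlewood's conjecture asserts that the right-hand condition always holds.

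The forward implication follows from $a(n)\le\chi_0(n\|n\alpha\|\|n\alpha'\|)\le1$. For the converse, take a sequence of $n$ along which $n\|n\alpha\|\|n\alpha'\|\to0$, and along which $\|n\alpha\|$ and $\|n\alpha'\|$ converge. If $\|n\alpha\|\to0$, the weight $\rho(p-n\alpha)$ concentrates on the nearest integer $p$. Otherwise $|p-n\alpha|=O(\|n\alpha\|)$ for every $p$ of nonzero weight. The same holds for $\alpha'$. Hence, outside terms of total weight $o(1)$, the argument of $\chi_0$ tends to $0$, and $a(n)\to1$.
\end{example}

\section{Decay of correlations in nonergodic nilsystems}

In this section, $G^\circ$ is simply connected and $G=\langle G^\circ,\tau\rangle$. The component of the base point in $X$ is $X_0=G^\circ/(\Gamma\cap G^\circ)$, and $X$ is the union of the sets $\tau^iX_0$. Since $G$ is nilpotent, $\Ad\tau$ is unipotent. Put $\Delta=\log\Ad\tau$. Then $\Ad\tau^n=e^{n\Delta}$ and $\Delta^d\g=(\Ad\tau-I)^d\g$ for all $d$.

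The group $J_d$ is normal in all of $G$. Indeed, the ideal generated by $\Delta^d\g$ is invariant under $G^\circ$ and $\tau$, hence under $G$. As $\Gamma$ preserves the rational structure of $\g$, it normalizes $J_d$. The subgroup $G^\circ\Gamma$ has finite index in $G$, so some power $\tau^m$ with $m\geq1$ normalizes $J_d$. The operator $m\Delta$ is a polynomial in $\Ad\tau^m$, so $\tau$ normalizes $J_d$ too.

Thus $J_d\backslash X$ is a factor of $X$, and it is a nilsystem of the same form. We have $J_{d+1}\subseteq J_d$, and the image of $J_d$ in $G/J_{d+1}$ is the group $J_d$ of the quotient system.

The following lemma is a form of Leibman's theorem on generic orbits \cite{Lei07}, which is also the starting point of \cite{Her}. We include a proof.

\begin{lemma}\label{lem:mautner}
If $f\in L^2(\mu)$ is invariant under $\exp(Z)$ for all $Z\in\Delta^d\g$, then $f$ is $J_d$-invariant.
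\end{lemma}

\begin{proof}
We first work on $X_0$. Fix $Z\in\Delta^d\g$. Let $K$ be the smallest connected rational subgroup of $G^\circ$ whose Lie algebra contains $Z_g=\Ad(g^{-1})Z$ for all $g\in G^\circ$. It is normalized by $\Gamma\cap G^\circ$, so it is normal in $G^\circ$.

For each proper connected rational subgroup $M$ of $K$, the set of $g$ for which $Z_g$ lies in the Lie algebra of $M$ is a proper algebraic subset of $G^\circ$, and so has measure zero. Hence, for almost every $g$, no nonzero horizontal character of $K$ vanishes identically on $\exp(\R Z_g)$. By Fubini's theorem, there is $t\in\R$ such that $\exp(tZ_g)$ is generic in $K$ for almost every $g$.

For these $g$, the orbit $\exp(tZ)^mg\Gamma=g\exp(tZ_g)^m\Gamma$ is equidistributed for $g\mu_K$. So the ergodic averages of a continuous function under $\exp(tZ)$ converge almost everywhere to its conditional expectation on $K\backslash X_0$. By the mean ergodic theorem, $f|_{X_0}$ is $K$-invariant. As $Z$ varies, the groups $K$ generate a connected rational normal subgroup of $G^\circ$ that contains $J_d$. Thus $f|_{X_0}$ is $J_d$-invariant.

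The space $\Delta^d\g$ is invariant under $\Ad\tau$, so the same argument applies to each $T^if$. Since $\tau$ normalizes $J_d$, the function $f$ is $J_d$-invariant on every component $\tau^iX_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $I_n(f_0,\dots,f_\ell)=\int\prod_jT^{k_jn}f_j\,d\mu$. For each $i$,
\begin{equation}\label{eq:holder}
|I_n(f_0,\dots,f_\ell)|\le\|f_i\|_2\prod_{j\ne i}\|f_j\|_\infty .
\end{equation}
So we may assume that the $f_j$ are continuous. Their conditional expectations on $J_d\backslash X$ are then continuous too.

Suppose first that $\Delta^{d+1}=0$ for some $d\ge\ell$. Fix $i\in\{0,\dots,\ell\}$ and $Z\in\g$. Since $d\ge\ell$, there is a real polynomial $p(k)=\sum_{s=0}^dp_sk^s/s!$ with $p(k_i)=1$ and $p(k_j)=0$ for $j\ne i$. For $n\ne0$, put
\[
Z_n=\sum_{s=0}^dp_s\,n^{-s}\Delta^{d-s}Z .
\]
For each $k\in\Z$,
\[
\Ad(\tau^{kn})Z_n=\sum_{s=0}^d\sum_{r\ge0}p_s\frac{k^r}{r!}\,n^{r-s}\Delta^{d-s+r}Z\ \longrightarrow\ p(k)\,\Delta^dZ\qquad(|n|\to\infty),
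\]
because the terms with $r>s$ vanish and those with $r<s$ tend to zero. The substitution $x\mapsto\exp(Z_n)x$ preserves $\mu$, and so
\[
I_n(f_0,\dots,f_\ell)=\int\prod_{j=0}^\ell f_j\bigl(\exp(\Ad(\tau^{k_jn})Z_n)\,\tau^{k_jn}x\bigr)\,d\mu(x).
\]
By uniform continuity, this differs by $o(1)$ from the value of $I_n$ obtained on replacing $f_i$ by $f_i\circ\exp(\Delta^dZ)$ and leaving the other functions unchanged.

Therefore $I_n\to0$ whenever its $i$-th argument lies in the span of the functions $h-h\circ\exp(Z')$, with $h\in C(X)$ and $Z'\in\Delta^d\g$, and the other arguments are continuous. By Lemma \ref{lem:mautner}, this span is dense in $L^2(J_d\backslash X)^\perp$. In view of \eqref{eq:holder}, replacing $f_i$ by $\E(f_i\mid J_d\backslash X)$ changes $I_n$ by $o(1)$. We can do this for each $i$ in turn.

In general, $J_{d+1}$ is trivial for large $d$, and $\Delta^{d+1}=0$ on the Lie algebra of $G/J_{d+1}$ for every $d$. So for each $d\ge\ell$, the previous argument takes us from $J_{d+1}\backslash X$ to $J_d\backslash X$ with an error $o(1)$. Descending to $d=\ell$ proves the theorem.
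\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ae}]
Here $\Delta=\ad(\log\tau)$. For each rational ideal $\mathfrak m$ of $\g$, the set $\{x\in\g:(\ad x)^\ell\g\subseteq\mathfrak m\}$ is algebraic, so it is either all of $\g$ or of measure zero. There are countably many such ideals. Hence, for almost every $\tau$, the Lie algebra of $G/J_\ell$ satisfies the Engel identity $(\ad x)^\ell=0$ for all $x$.

Zelmanov \cite{Zel} proved that a Lie algebra of characteristic zero satisfying this identity is nilpotent, of step at most some $s(\ell)$. For $\ell=2$, the identity makes $[x,[y,z]]$ alternating, and the Jacobi identity gives $3[x,[y,z]]=0$; so we can take $s(2)=2$. Thus $G_{s+1}\subseteq J_\ell$. A function orthogonal to $L^2(G_{s+1}\backslash X)$ then has zero conditional expectation on $J_\ell\backslash X$, and Theorem \ref{thm:C} applies.
\end{proof}

\end{document}
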